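\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{Genericity of Root Parametrized Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

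\begin{document}

\begin{abstract}
Let $G$ be a connected semisimple group of rank $l$ over an algebraically closed field $C$ of characteristic zero. For the classical groups and $\mathrm{G}_2$, Seiss constructed a differential equation in $l$ parameters with differential Galois group $G$, and asked whether every $G$-primitive extension comes from a specialization of it. We answer this for every $G$ and every finitely generated differential field $F\neq C$ with constants $C$. The answer is yes if and only if $F$ has transcendence degree one or $G$ is a product of projective linear groups. In transcendence degree one, every element of the Lie algebra is gauge equivalent to a specialization, which also settles a question of Frenkel, Zhu and Arinkin on opers. For $\mathrm{G}_2$, $\mathrm{F}_4$ and $\mathrm{E}_8$ we show that even Liouvillian extensions of the base field do not suffice in general.
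\end{abstract}

\maketitle

\section*{Introduction}
Let $C$ be an algebraically closed field of characteristic zero and let $G$ be a connected semisimple group of rank $l$ over $C$, with Lie algebra $\fg$. Given a family of linear differential equations with group $G$, one would like to know which Picard-Vessiot extensions it accounts for.

M.~Seiss \cite[Theorem 0.2]{Se1} found explicit equations over $C\langle t_1,\dots,t_l\rangle$ with differential Galois groups $\mathrm{SL}_{l+1}$, $\mathrm{SP}_{2l}$, $\mathrm{SO}_{2l+1}$, $\mathrm{SO}_{2l}$ and $\mathrm{G}_2$. Up to exchanging positive and negative roots and rescaling, they are defined by the matrix
\[
A_G(\boldsymbol t)=f+t_1e_{\gamma_1}+\dots+t_le_{\gamma_l}.
\]
Here $f$ is a sum of root vectors of the negative simple roots, and the $e_{\gamma_i}$ are root vectors of the complementary roots (see Chapter~\ref{ch1}). This matrix makes sense for every $G$. For a differential field $F\supset C$ we say that $A\in\fg(F)$ \emph{admits a normal form over $F$} if
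\[
g.A:=\Ad(g)A+\partial(g)g^{-1}=A_G(\br)\quad\text{for some } g\in G(F),\ \br\in F^l .
\]
A Picard-Vessiot extension is \emph{$G$-primitive} if it is generated by a fundamental matrix in $G$ of some $A\in\fg(F)$. In the introduction of \cite{Se1} it is asked whether the defining matrices of all such extensions admit a normal form.

Several partial answers are known. Seiss \cite{Se2} gave a criterion in terms of the Liouvillian part of the extension. D.~Robertz and M.~Seiss \cite{RS} noted that the general element of $\mathfrak{sl}_2$ admits no normal form. For the classical groups they constructed an extension of the base field which preserves the Galois group and over which the general element admits one. Lower bounds for the number of parameters of generic extensions are due to M.~C.~Tsui \cite{Ts}.

For adjoint groups, a normal form is the same as a non-degenerate oper structure. E.~Frenkel and X.~Zhu \cite{FZ} proved that such a structure always exists over $C((z))$. Over the function field of a curve, D.~Arinkin \cite{Ar} proved its existence for irreducible connections. D.~Beraldo, D.~Kazhdan and T.~Schlank \cite{BKS} added the semisimple local systems for classical groups. Existence for arbitrary connections is left open in these three papers. Our first theorem proves it, for every isogeny type.

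\begin{theorem}\label{thmA}
Let $F$ be a differential field of transcendence degree one over its field of constants $C$. Then every $A\in\fg(F)$ admits a normal form over $F$. Consequently, every Picard-Vessiot extension of $F$ whose group is isomorphic to a closed subgroup of $G$ is defined by a specialization $A_G(\br)$ with $\br\in F^l$.
\end{theorem}

For instance, every Picard-Vessiot extension of $C(z)$ with group contained in $\mathrm{SP}_{2l}$ is generated by the solutions of an equation
\[
y^{(2l)}-\sum\nolimits_{i=1}^l(-1)^{i-1}(r_iy^{(l-i)})^{(l-i)}=0,\qquad r_i\in C(z).
\]
Applied to the derived group, the theorem also gives a non-degenerate oper structure on every meromorphic connection on a curve, for every connected reductive group. The next theorem shows that the hypothesis on $F$ is sharp and answers the question of \cite{Se1}.

\begin{theorem}\label{thmB}
Let $F\ne C$ be a differential field with constants $C$ which is finitely generated over $C$ as a differential field. The following are equivalent.
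\begin{enumerate}
\item Every $A\in\fg(F)$ admits a normal form over $F$.
\item Every $G$-primitive extension of $F$ with differential Galois group $G$ is a Picard-Vessiot extension for some $A_G(\br)$ with $\br\in F^l$.
\item The field $F$ has transcendence degree one over $C$, or $G$ is isomorphic to a product of groups $\mathrm{PGL}_n$.
\end{enumerate}
\end{theorem}

Thus the five families of \cite{Se1} are generic over $C(z)$ and, apart from $\mathrm{SO}_3=\mathrm{PGL}_2$, not over $C(z,e^z)$. One may try to repair this by a Liouvillian extension of $F$, which does not change a connected semisimple Galois group.

\begin{theorem}\label{thmC}\leavevmode
\begin{enumerate}
\item Let $G$ be of type $A_l$, $B_2$ or $B_3$ and let $F$ have constants $C$. Every $A\in\fg(F)$ with differential Galois group $G$ admits a normal form over a finite extension of $F$.
\item Let $G$ be of type $G_2$, $F_4$ or $E_8$ and let the coordinates $\boldsymbol a$ of $A$ in a basis of $\fg$ be differential indeterminates. Then $A$ admits a normal form over no Liouvillian extension of $C\langle\boldsymbol a\rangle$.
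\end{enumerate}
\end{theorem}

We have not been able to decide this last question for the remaining simple types.

The first part of the article proves Theorem~\ref{thmA}. Chapter~\ref{ch1} collects the tools. In Chapters~\ref{ch2} and~\ref{ch3} we treat irreducible equations by degenerating them to a Higgs field. This idea is Arinkin's \cite{Ar}, and the way we remove obstructions is modelled on the use of free curves in \cite{KMM}. What we add is control of the isogeny type and of one singular point. The latter is what allows us to treat reducible equations in Chapter~\ref{ch4}. The second part proves Theorem~\ref{thmB} in Chapter~\ref{ch5} and Theorem~\ref{thmC} in Chapters~\ref{ch6} and~\ref{ch7}. Chapter~\ref{ch6} adapts D.~Hilbert's argument \cite{Hi} that $z'=(y'')^2$ has no general solution free of integrals.

\section*{PART I\\ Fields of transcendence degree one}

\section{The normal form and its reduction}\label{ch1}
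Fix a maximal torus $T$ and a Borel subgroup $B=TU$, and let $\fh$, $\fb$, $\fu$ be the Lie algebras of $T$, $B$, $U$. Let $\alpha_1,\dots,\alpha_l$ be the simple roots, let $f_i$ span $\fg_{-\alpha_i}$ and put $f=\sum f_i$. We write $\fg^{(j)}$ for the part of $\fg$ of height $j$, and $\fq=\fb+\fg^{(-1)}$. Let $\Lambda\subset\fh$ be the cocharacter lattice of $T$. The element $\rho\in\fh$ with $\alpha_i(\rho)=1$ satisfies $2\rho\in\Lambda$. The adjoint group also acts on $\fg(F)$ by gauge transformations, and $\rho(z)$ is understood in that group.

Positive roots $\gamma_i$ are \emph{complementary} if $\fr=\sum Ce_{\gamma_i}$ is a complement of $[f,\fu]$ in $\fb$. We use the following results of Kostant \cite{Ko}. The map $\ad f$ is injective on $\fb$, so an element of $f+\fb$ commutes with no non-zero element of $\fb$. Conjugation $U\times(f+\fr)\to f+\fb$ is an isomorphism of varieties. Two elements of $f+\fb$ on which the invariant polynomials agree are conjugate under $U$.

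We also use Lusztig's canonical basis of $\fg$ (see \cite[Section 3]{Ge}):
\begin{itemize}
\item[(P)] There are vectors $v_\beta$ spanning $\fg_{-\beta}$, for $\beta>0$, such that $[f_j,v_\beta]$ is a positive integer multiple of $v_{\beta+\alpha_j}$ whenever $\beta+\alpha_j$ is a root.
\end{itemize}
For $I\subset\{1,\dots,l\}$, the ideal of $\fu^-$ generated by the $f_i$ with $i\in I$ has a quotient generated by the other $f_j$. Hence:
\begin{itemize}
\item[(Q)] Every positive root involving some $\alpha_i$ with $i\in I$ is reached from one of these $\alpha_i$ by a chain of roots, adding one simple root at a time.
\end{itemize}

The next lemma goes back to Drinfeld and Sokolov \cite{DS}. Its existence statement is the Transformation Lemma of \cite{Se1}.

\begin{lemma}\label{trans}
Let $R$ be a differential $C$-algebra and $A\in f+\fb(R)$. There is a unique $u\in U(R)$ with $u.A\in f+\fr(R)$.
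\end{lemma}
\begin{proof}
For $j=1,2,\dots$ apply $\exp(\eta_j)$, where $\eta_j\in\fg^{(j)}(R)$ is chosen so that the component of height $j-1$ moves into $\fr(R)$. This $\eta_j$ is a $C$-linear function of that component. If $u\neq1$ carried one element of $f+\fr(R)$ to another, the lowest component $\eta$ of $\log u$ would satisfy $0\ne[\eta,f]\in\fr(R)$, which is impossible.
\end{proof}

Let $A\in\sum c_if_i+\fb(R)$ with units $c_i$. The element $t$ of the adjoint torus with $\alpha_i(t)=c_i$ moves $A$ into $f+\fb(R)$. So the orbit of $A$ under the adjoint Borel group contains exactly one $A_G(\br)$, which we call the \emph{reduced form} of $A$.

\begin{definition}
Let $k\supset C$ be a field and give $k((z))$ the derivation $d/dz$. An element $A\in f+\fb(k((z)))$ has \emph{exponent} $\mu\in\fh$ if $\rho(z).A\in z^{-1}A_0+\fg(k[[z]])$, where $A_0\in f+\fb(k)$ has the same invariants as $\mu$.
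\end{definition}

\begin{lemma}\label{expo}
Let $\lambda\in\Lambda$ be dominant and let $A\in\sum c_if_i+\fb(k[[z]])$ with $\ord c_i=\alpha_i(\lambda)$. Then the reduced form of $A$ has exponent $\lambda+\rho$.
\end{lemma}
\begin{proof}
With $t$ as above, $t.A$ lies in $f+\lambda/z+\fb(k[[z]])$, so it has exponent $\lambda+\rho$. If an element has an exponent, its component of height $j-1$ has a pole of order at most $j$, and then so does $\eta_j$. Therefore $\rho(z)\exp(\eta_j)\rho(z)^{-1}\in U(k[[z]])$, and each step in the proof of Lemma~\ref{trans} only conjugates $A_0$.
\end{proof}

We call $A\in\fg(F)$ \emph{irreducible} if no element of $G(F).A$ lies in a proper parabolic subalgebra. The zero derivation is allowed here. If $\cO\supset C$ is a valuation ring of a field $M$, then $G(M)=U(M)T(M)G(\cO)$, because $B\backslash G$ is projective and $G\to B\backslash G$ is locally trivial.

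\begin{lemma}\label{red}
Let $\cO\supset C$ be a valuation ring of a differential field $M$. Suppose that the derivation preserves $\cO$ and its maximal ideal, and give the residue field $k$ the induced derivation. Let $A\in\fg(\cO)$ have residue $\bar A$, and let $g\in G(M)$.
\begin{enumerate}
\item If $g.A\in\fs(M)$ for a $B$-stable subspace $\fs\supset\fb$, then $G(k).\bar A$ meets $\fs(k)$.
\item If $g.A\in f+\fb(M)$ and $\bar A$ is irreducible, then $g\in U(M)G(\cO)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $g=ut\kappa$ with $\kappa\in G(\cO)$. In (1) we have $\kappa.A\in\fs(\cO)$, and we take residues. In (2) we have $\kappa.A\in\sum\alpha_i(t)f_i+\fb(\cO)$ with $\alpha_i(t)\in\cO$. If some $\alpha_i(t)$ had residue zero, then $\bar\kappa.\bar A$ would lie in a proper parabolic subalgebra. So all $\alpha_i(t)$ are units, and $t\in T(\cO)$.
\end{proof}

\section{Deforming a Higgs field}\label{ch2}
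Every $A$ as in Theorem~\ref{thmA} is defined over a differential subfield which is a function field in one variable. Moreover, $G$ has the same Lie algebra as its simply connected cover. In the rest of Part~I we therefore let $G$ be simply connected and $F=C(X)$ for a smooth projective curve $X$. The derivation $\partial$ is a non-zero rational vector field. At a point where $\partial$ has neither a zero nor a pole, we identify the completion of $F$ with $C((z))$ so that $\partial=d/dz$.

Fix $A\in\fg(F)$, a dominant $\lambda\in\Lambda$ and a finite set $S\subset X(C)$. Choose a non-constant $a\in F$ whose polar divisor $D$ bounds the poles of $A$ and of $\partial$. Enlarge $S$ so that it contains the zeros and poles of $a$ and the zeros of $\partial$. Put
\[
\Theta=f+a\rho=\Ad(n_a)(a\rho),\qquad n_a=\exp(f/a).
\]
Let $K$ be an algebraic closure of $C((\eps))$ and extend $\partial$ to $K(X)$ by $K$-linearity.

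\begin{proposition}\label{deform}
There are $g\in G(K(X))$ and $\br\in K(X)^l$ with
\[
g.\bigl(A+(\eps^{-1}-1)\Theta\bigr)=A_G(\br),
\]
and finite sets $P\subset X(C)\setminus S$ and $Q\subset X(K)$ with $|Q|<|P|$, such that all poles of $\br$ lie in $X(C)\cup Q$ and $A_G(\br)$ has exponent $\lambda+\rho$ at every point of $P$.
\end{proposition}
\begin{proof}
Put $A_\eps=\eps A+(1-\eps)\Theta$ and $g*A_\eps=\Ad(g)A_\eps+\eps\,\partial(g)g^{-1}$. Let $R$ be $C[[\eps]]$ or a quotient of it, and let $y\colon X_R\to B\backslash G$ be a morphism. For local lifts $\kappa$ of $y$ to $G$, the classes of $\kappa*A_\eps$ modulo $\fb$ glue to a section of the bundle associated with $\fg/\fb$, twisted by $\cO(D)$. We call $y$ \emph{horizontal} if $\kappa*A_\eps$ takes values in $\fq$. The coefficients of the $f_i$ then define sections $c_i(y)$ of line bundles on $X_R$.

\step{Step 1: A solution for $\eps=0$.}
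The elements $h_j=\Ad(n_a)\alpha_j^\vee$ form a basis of the centralizer of $\Theta$. Let $D_0$ be a divisor supported on $S$ which bounds their poles. Choose $u_1,\dots,u_l$ and then $u_0$ in $F^\times$ with the following properties, where $Z_j$ is the set of zeros and poles of $u_j$.
\begin{itemize}
\item All zeros and poles are simple, and $S,Z_0,\dots,Z_l$ are pairwise disjoint.
\item The element $g_0=n_a\,\lambda(u_0)\prod_{j\ge1}\alpha_j^\vee(u_j)\,n_a^{-1}$ is regular at the points of $S$.
\item $H^1(X,\cO(Z_j-D_0))=0$ for $j\geq1$.
\item The set $P$ of zeros of $u_0$ has more elements than $Z=Z_1\cup\dots\cup Z_l$.
\end{itemize}
Quotients of general sections of line bundles of large degree, agreeing to high order along $S$, have these properties.

Since $\Ad(g_0)\Theta=\Theta$, the morphism $y_0=Bg_0\colon X\to B\backslash G$ is horizontal for $\eps=0$. At $x\in X$ write $g_0=ut\kappa$ with $\kappa\in G(\cO_x)$, taking $\kappa=g_0$ if $x\notin Z_0\cup Z$. Let $\lambda_x\in\Lambda$ be the valuation of $t$. Then $\Ad(\kappa)\Theta\in\sum\alpha_i(t)f_i+\fb(F)$, so $\lambda_x$ is dominant and
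\[
\divi c_i(y_0)=D+\sum\nolimits_x\alpha_i(\lambda_x)\,x .
\]
For $x\in P$, both $\Theta$ and $\Ad(t\kappa)\Theta$ lie in $f+\fb(\cO_x)$, so $u\in U(\cO_x)$ by Kostant's isomorphism. The uniqueness in the Cartan decomposition of $g_0$ now gives $\lambda_x=\lambda$.

\step{Step 2: Local lifting.}
A \emph{solution} over $R$ consists of a horizontal lift $y$ of $y_0$ and lifts $\tilde x\in X(R)$ of the points $x\in Z$ such that
\begin{equation}\label{divisor}
\divi c_i(y)=D+\sum\nolimits_x\alpha_i(\lambda_x)\,\tilde x\qquad(1\le i\le l),
\end{equation}
where $\tilde x=x$ for $x\notin Z$. Suppose we have a solution modulo $\eps^m$ with $m\geq1$. Near a point $x$, lift $\kappa$ and $\tilde x$ arbitrarily modulo $\eps^{m+1}$ and trivialize $\cO(D)$. Let $\fs$ be the span of $\fb$ and of those $f_i$ for which $c_i(y_0)$ does not vanish at $x$. The failure to be a solution near $x$ is $\eps^m$ times an element of $(\fg/\fs)(\cO_x)$.

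Replacing $\kappa$ by $(1+\eps^m\xi)\kappa$ with $\xi\in\fg(\cO_x)$ changes $\kappa*A_\eps$ by $\eps^m[\xi,\Ad(\kappa)\Theta]$. No derivative of $\xi$ occurs, because $\partial$ is multiplied by $\eps$. The value of $\Ad(\kappa)\Theta$ at $x$ is regular semisimple unless $a(x)=0$, in which case it is $f$. In both cases it commutes with no non-zero element of $\fs^\perp\subset\fu$. By duality and Nakayama's lemma,
\[
\fg(\cO_x)\to(\fg/\fs)(\cO_x),\qquad \xi\mapsto[\xi,\Ad(\kappa)\Theta],
\]
is surjective. Hence the solution lifts locally on $X$. The local lifts form a torsor under the sheaf $\mathcal T$ of first order deformations of $(y_0,Z)$ as a solution for $\eps=0$.

\step{Step 3: $H^1(X,\mathcal T)=0$.}
Let $\varphi$ be a local section of $\cO(Z_j-D_0)$ with $j\geq1$. Replace $u_j$ by $u_j(1+\eta\varphi)$, where $\eta^2=0$. We claim that this defines a section of $\mathcal T$. Away from $Z_j$ it multiplies the local lifts of $y_0$ on the right by the regular element $1+\eta\varphi h_j$. This element centralizes $\Theta$, so $\Ad(\kappa)\Theta$ does not change.

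Near $x\in Z_j$ we use $n_a=\rho(a)\exp(f)\rho(a)^{-1}$ to write $y_0=p(u_j)g_1$. Here $p\colon\mathbb P^1\to B\backslash G$ extends $\zeta\mapsto B\exp(f)\alpha_j^\vee(\zeta)$, and $g_1$ is an element of the adjoint group, regular at $x$, with $\Ad(g_1)\Theta=a\rho$. So the divisors of the $c_i(y_0)$ near $x$ are pulled back by $u_j$ from divisors supported at $0$ and $\infty$. The function $u_j(1+\eta\varphi)$ is again a map to $\mathbb P^1$, with a simple zero or pole at a first order displacement of $x$. This proves the claim.

We obtain a map $\bigoplus_{j\geq1}\cO(Z_j-D_0)\to\mathcal T$. The generic stalk of $\mathcal T$ is
\[
\{\xi\in(\fg/\fb)(F)\mid[\xi,\Theta]\in\fq(F)\},
\]
which has dimension $l$ by the surjectivity in Step 2. The $h_j$ are linearly independent modulo $\fb(F)$, so our map is bijective on generic stalks. Its cokernel is thus a direct sum of skyscraper sheaves. As its source has no $H^1$, neither has $\mathcal T$.

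Consequently there are compatible solutions modulo all powers of $\eps$. By Grothendieck's existence theorem they come from a solution over $R=C[[\eps]]$.

\step{Step 4: From the flag variety to $G$.}
Lift $y$ to an element $g$ of $G$ over the local ring of $X_R$ at the generic point of the special fibre, with $g\equiv g_0$ modulo $\eps$. Then $g*A_\eps\in\sum c_if_i+\fb$ with rational functions $c_i\equiv1$ modulo $\eps$. Decomposing $g=ut\kappa$ along a prime divisor of $X_R$ and using \eqref{divisor}, we find $\nu\in\Lambda$ such that each $c_i$ has order $\alpha_i(\nu)$ along that divisor.

Let $n$ be the order of the centre of $G$. For a character $\chi$ of $T$ write $n\chi=\sum k_i\alpha_i$. Then $\prod c_i^{k_i}$ has divisor $nD_\chi$, where $D_\chi$ restricts to zero on the special fibre. An $n$-torsion line bundle on $X_R$ which is trivial on the special fibre is trivial, and every unit of $R$ is an $n$-th power. Hence $\prod c_i^{k_i}=w_\chi^n$ for a unique rational function $w_\chi\equiv1$ modulo $\eps$. The homomorphism $\chi\mapsto w_\chi$ is a point $t$ of $T$ with $\alpha_i(t)=c_i$. Therefore
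\[
\bigl((2\rho)(\eps^{-1/2})\,tg\bigr).(\eps^{-1}A_\eps)\in f+\fb(K(X)),
\]
and Lemma~\ref{trans} gives the required normal form $A_G(\br)$.

Put $Q=\{\tilde x\mid x\in Z\}$. For every local lift $\kappa$ of $y$, the matrix $A_G(\br)$ is the reduced form of $\kappa.(\eps^{-1}A_\eps)$. By \eqref{divisor} and Lemma~\ref{trans} it is regular outside $X(C)\cup Q$. By Lemma~\ref{expo} it has exponent $\lambda+\rho$ at the points of $P$.
\end{proof}

\section{Irreducible equations}\label{ch3}
We now specialize $\eps$ to $1$.

\begin{proposition}\label{irred}
Let $A\in\fg(F)$ be irreducible, let $\lambda\in\Lambda$ be dominant and let $S\subset X(C)$ be finite. Then $A$ admits a normal form over $F$ which has exponent $\lambda+\rho$ at some point $x\notin S$ where $\partial$ has neither a zero nor a pole.
\end{proposition}
\begin{proof}
Take $g$, $\br$, $P$, $Q$ from Proposition~\ref{deform}. The homomorphism $C[\eps]\to C$ with $\eps\mapsto1$ extends to a place of $K$ with values in $C$. Let $\cO_K$ be its valuation ring. The localization $\cO$ of $\cO_K\otimes_CF$ at the kernel of the map to $F$ is a valuation ring of $K(X)$ with residue field $F$. It satisfies the hypotheses of Lemma~\ref{red}, and $A+(\eps^{-1}-1)\Theta$ has residue $A$. So $g=u\kappa$ with $\kappa\in G(\cO)$, and the uniqueness in Lemma~\ref{trans} forces $u\in U(\cO)$. Taking residues gives $\bar g.A=A_G(\bar\br)$.

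Since $|Q|<|P|$, there is $x\in P$ to which no point of $Q$ specializes. Then no pole of $r_i$ other than $x$ specializes to $x$. For a uniformizer $\pi$ at $x$ we can therefore write $r_i=p/(\pi^mq)$ with $p,q\in\cO_K\otimes_C\cO_x$ and $q(x)\in\cO_K^\times$. It follows that the Laurent coefficients of $r_i$ at $x$ lie in $\cO_K$ and reduce to those of $\bar r_i$. Hence $A_G(\bar\br)$ has exponent $\lambda+\rho$ at $x$.
\end{proof}

\section{Reducible equations}\label{ch4}
Let $\{1,\dots,l\}=I\sqcup J$. We denote by $\fl$ the Levi subalgebra with simple roots $\alpha_j$, $j\in J$, and by $L'$ the simply connected subgroup with Lie algebra $\fl'=[\fl,\fl]$. Let $\fv$ be the sum of the negative root spaces outside $\fl$, and $V=\exp\fv$. We grade $\fv$ by the number of simple roots from $I$, counted with multiplicity. The analogues of $f$ and $\rho$ for $L'$ are written $f_J$ and $\rho_J$.

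\begin{lemma}\label{cyclic}
Let $\mu\in\fh$ be such that the numbers $\alpha(\mu)$, for $\alpha>0$, are pairwise distinct positive rationals. Then the $f_i$ with $i\in I$ generate $\fv$ as a module over $C[\ad(f+\mu)]$.
\end{lemma}
\begin{proof}
The operator is triangular on $\fv$ with distinct eigenvalues $-\alpha(\mu)$. So it suffices to show that no eigenvector $\ell\in\fv^*$ vanishes on all these $f_i$. If $\ell$ has eigenvalue $-\alpha(\mu)$, then
\[
(\alpha-\beta)(\mu)\,\ell(v_\beta)=-\ell([f,v_\beta]).
\]
By descending induction $\ell(v_\beta)=0$ unless $\beta\le\alpha$, and we may normalize $\ell(v_\alpha)=1$. By (P), the same induction shows that $(-1)^{\mathrm{ht}(\alpha-\beta)}\ell(v_\beta)$ is a non-negative rational number, which is positive if a chain of roots leads from $\beta$ to $\alpha$. Now apply (Q).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
After a gauge transformation we have $A=A_L+A_V$ with $A_L\in\fl(F)$ and $A_V\in\fv(F)$, where $J$ is as small as possible. Then the $\fl'$-component of $A_L$ is irreducible. Choose a dominant cocharacter $\lambda$ of $T\cap L'$ such that $(\alpha-\beta)(\lambda+\rho_J)\neq0$ for all distinct positive roots $\alpha,\beta$ of $G$ whose difference involves only simple roots from $J$.

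Apply Proposition~\ref{irred} to $L'$. We may then assume that the $\fl'$-component of $A_L$ is in normal form with exponent $\lambda+\rho_J$ at a point $x$, and that the central component is regular at $x$. If $I$ is empty we are done.

Otherwise let $n$ be the order of the centre of $G$. For $w\in F^I$ put
\[
\xi_w=\sum\nolimits_{i\in I}w_i^nf_i,\qquad \nabla=\partial-\ad A_L,\qquad\nabla_w=\nabla-\ad\xi_w .
\]
The operators $\nabla$ and $\nabla_w$ act on $\fv(F)$. It suffices to show that $A$ is equivalent under $V(F)$ to some $A_L+\xi_w$ with all $w_i\ne0$. Indeed, $n$ times a fundamental coweight lies in $\Lambda$, so an element of $T(F)$ moves $A_L+\xi_w$ into $f+\fb(F)$.

\step{Step 1: A criterion for cyclicity.}
Let all $w_i$ be non-zero. Let $\tau$ be the element of the adjoint torus over $C((z))$ with $\alpha_j(\tau)=z$ for $j\in J$ and $\alpha_i(\tau)=zw_i^n$ for $i\in I$. Let $\nu\in\fh$ be its valuation and put $\mu_w=\lambda+\nu$. Thus
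\[
\alpha_j(\mu_w)=\alpha_j(\lambda+\rho_J),\qquad \alpha_i(\mu_w)=\alpha_i(\lambda)+1+n\ord_xw_i .
\]
We claim: if $\mu_w$ satisfies the hypothesis of Lemma~\ref{cyclic}, then the vectors $\nabla_w^kf_i$ with $k\geq 0$ and $i\in I$ span $\fv(F)$.

The matrix $\tau.(A_L+\xi_w)$ has a simple pole at $x$. Its residue is the sum of $\sum_{i\in I}f_i$, of the central element $\nu-\rho_J$ of $\fl$, and of a $(U\cap L')$-conjugate of $f_J+\lambda+\rho_J$. The group $U\cap L'$ fixes the first two summands, so the residue is conjugate under this group to $f+\mu_w$. After the transformation by $\tau$, the operator $z\nabla_w$ preserves $\fv(C[[z]])$ and acts modulo $z$ as minus the bracket with the residue. Since $\tau$ and $U\cap L'$ preserve the lines spanned by the $f_i$, $i\in I$, the claim follows from Lemma~\ref{cyclic} and Nakayama's lemma.

\step{Step 2: Reduction to finitely many equations.}
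Let $R$ be the ring of functions regular outside a finite set which contains $x$, a second point, the poles of $A$, and the zeros and poles of $\partial$. The kernel $H$ and the cokernel of $\nabla$ on $\fv(R)$ are the de Rham cohomology of a connection on an affine curve, so they are finite dimensional. Choose graded $C$-subspaces $H'$ and $W$ with
\[
\fv(R)=H\oplus H'=W\oplus\nabla\fv(R).
\]
For $\xi\in\fv(R)$ and $h\in H$ there are unique $h'\in H'$ and $\omega\in W$ with
\[
\exp(h+h').(A_L+\xi)=A_L+\omega .
\]
This follows by induction on the degree $k$, because the equation reads $\omega_k=\xi_k+\nabla h'_k+(\text{terms built from lower degrees})$. The same holds with coefficients in any $C$-algebra. The map $\Pi(\xi,h)=\omega$ is polynomial on finite dimensional subspaces. It commutes with the action of $C^\times$ given by the grading.

\step{Step 3: A solution for $A_V=0$.}
Let $d=\dim W$ and let $N$ be a large integer. For $i\in I$ let $R_i\subset R$ be spanned by $d+1$ functions whose orders at $x$ are $N^i,N^i+1,\dots,N^i+d$. For large $N$, the choice of $\lambda$ ensures that $\mu_w$ satisfies the hypothesis of Lemma~\ref{cyclic} whenever $0\neq w_i\in R_i$ for all $i$.

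The equation $\Pi(\xi_w,0)=0$ has the solution $0$ in $\prod R_i$, and every component of its solution set has codimension at most $d$. The subspaces $w_i=0$ have codimension $d+1$. So there is a solution $w$ with all $w_i\neq0$. We fix it, together with $v\in V(R)$ such that $v.(A_L+\xi_w)=A_L$.

\step{Step 4: The general case.}
Remove further points from the curve, so that the $w_i$ become units of $R$ and, by Step 1, the $\nabla_w^kf_i$ generate $\fv(R)$ over $R$. Since $c\nabla_w^kf_i\equiv(-\partial)^k(c)f_i$ modulo $\nabla_w\fv(R)$ for $c\in R$, we obtain
\begin{equation}\label{control}
\fv(R)=\nabla_w\fv(R)+\sum\nolimits_{i\in I}Rw_i^{n-1}f_i .
\end{equation}
Repeat Step 2 for the new ring $R$, and put $\Psi(w',h)=\Pi(\xi_{w'},h)$. If $h_0$ is the $H$-component of $\log v$, then $\Psi(w,h_0)=0$.

Let $\omega\in W$. The map $\Ad(v)$ carries $\nabla_w$ to $\nabla$. So \eqref{control} provides $\zeta\in\fv(R)$ and $\dot w\in R^I$ with
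\[
\omega=\nabla\zeta+\Ad(v)\sum\nolimits_{i\in I} n w_i^{n-1}\dot w_if_i .
\]
With $\eta^2=0$ this says that $\bigl((1+\eta\zeta)v\bigr).(A_L+\xi_{w+\eta\dot w})=A_L+\eta\omega$. Hence $\omega$ lies in the image of the differential of $\Psi$ at $(w,h_0)$.

It follows that for a suitable finite dimensional $R'\subset R^I$, the map $\Psi\colon R'\times H\to W$ is smooth at $(w,h_0)$. The image of the open set where all $w'_i\ne0$ therefore contains a Zariski neighbourhood of $0$. This image is stable under $C^\times$, which acts on $W$ with positive weights, so it is all of $W$. In particular it contains $\Pi(A_V,0)$. Thus $A$ is equivalent under $V(F)$ to some $A_L+\xi_{w'}$ with all $w_i'\neq 0$, which proves the first statement.

For the second statement, let $E/F$ be a Picard-Vessiot extension whose group is a closed subgroup of $G$. The induced $G$-torsor is trivial by Steinberg's theorem, since $F$ is a $C_1$-field \cite[III.2.3]{Ser}. So $E$ is defined by some $A\in\fg(F)$, and the first statement applies. This argument is valid for every isogeny type.
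\end{proof}

\section*{PART II\\ Obstructions to the normal form}

\section{Fields of higher transcendence degree}\label{ch5}
From now on $G$ is again an arbitrary connected semisimple group. In the next three statements, $F$ is as in Theorem~\ref{thmB} and has transcendence degree at least two.

\begin{lemma}\label{places}
There are infinitely many discrete valuation rings $\cO\supset C$ of $F$ with the following properties. We have $\partial\cO\subset\cO$, there is a uniformizer $\pi$ with $\partial\pi\in\cO^\times$, and the residue field contains an element $t$ such that $Y^r-t$ is irreducible for all $r\geq1$.
\end{lemma}
\begin{proof}
By the structure theorem for differential algebras \cite{Tr}, $F$ is the fraction field of a differential ring $R$ which is a polynomial ring, possibly in infinitely many variables, over a finitely generated $C$-algebra $R_0$. Adjoining variables to $R_0$ and localizing, we may assume that $R_0$ is smooth of dimension at least two and contains an element $z$ with $\partial z\in R_0^\times$.

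For almost all $c\in C$ the element $\pi=z-c$ lies in a prime $\mathfrak p\subset R_0$ of height one. Take $\cO=R_{\mathfrak pR}$. As $\partial\pi$ is a unit, $\pi$ is a uniformizer. The residue field is purely transcendental over a function field of positive dimension, so it has a discrete valuation. Let $t$ be a uniformizer for that valuation.
\end{proof}

\begin{lemma}\label{full}
Let $\mu\in\fh$ be such that $1,\alpha_1(\mu),\dots,\alpha_l(\mu)$ are linearly independent over $\mathbb Q$. Suppose that $A\in\fg(F)$ is irreducible, and that modulo $\fg(\cO)$ it is congruent to $(\partial\pi/\pi)\mu$ at one ring of Lemma~\ref{places} and to $(\partial\pi/\pi)f$ at another. Then $A$ has differential Galois group $G$.
\end{lemma}
\begin{proof}
Let $H\subset G$ be the Galois group. At either ring, the constants of the completion form a coefficient field $k$, and $(\partial\pi)^{-1}\partial$ becomes $d/d\pi$ on $k((\pi))$. Neither $\ad\mu$ nor $\ad f$ has a positive integer eigenvalue. So the equation is equivalent under $G(k[[\pi]])$ to the one defined by $\mu/\pi$, respectively $f/\pi$. Over $\bar k((\pi))$ these have the groups $T$ and $\exp(\bar kf)$.

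Extending the constants does not change the Galois group, and extending the base field can only make it smaller. Hence $H^\circ$ contains a maximal torus of $G$ and a regular unipotent element. Let $B_H$ be a Borel subgroup of $H^\circ$ containing that element. It contains a maximal torus $T'$ of $G$ and lies in a Borel subgroup $B'$ of $G$. The regular element has a non-zero component for each simple root of $(B',T')$, so $B_H$ contains all simple root groups and equals $B'$. Thus $H$ is parabolic, and the Galois correspondence gives a reduction of $A$ to $H$ over $F$. As $A$ is irreducible, $H=G$.
\end{proof}

The obstruction comes from a vertex of the Bruhat--Tits building which is not conjugate to the origin. The proof below does not need that language.

\begin{proposition}\label{counter}
If $G$ is not a product of groups $\mathrm{PGL}_n$, there is $A\in\fg(F)$ with differential Galois group $G$ such that $G(F).A$ does not meet $f+\fb(F)$.
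\end{proposition}
\begin{proof}
There is $\xi\in(\Lambda\otimes\mathbb Q)\setminus\Lambda$ such that the roots $\alpha$ with $\alpha(\xi)\in\mathbb Z$ form a subsystem of rank $l$. If $G$ is not adjoint, take a coweight outside $\Lambda$. Otherwise $G$ has a simple factor not of type $A$. Some $\alpha_i$ then has a coefficient $m_i\geq2$ in the highest root of that factor, and we take the $i$-th fundamental coweight divided by $m_i$. Let $G_\xi\supset T$ be the connected semisimple subgroup with this root subsystem, and let $\fg_\xi$ be its Lie algebra.

Take $\cO$, $\pi$, $t$ from Lemma~\ref{places}, with residue field $k$. A representative in $G_\xi(C)$ of a Coxeter element of $G_\xi$ has finite order $r$. So it equals $\nu(\zeta_r)$ for a cocharacter $\nu$ of $G_\xi$ and a primitive $r$-th root of unity $\zeta_r$. The torus $\nu(t^{1/r})T\nu(t^{1/r})^{-1}$ is defined over $k$. It is anisotropic, because the Galois group acts on its cocharacters through the Coxeter element.

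Let $\Theta_0\in\fg_\xi(k)$ be an element of the Lie algebra of this torus which is regular in $\fg$. A proper parabolic $k$-subalgebra of $\fg$ containing $\Theta_0$ would contain its centralizer, which is impossible for an anisotropic torus. So $\Theta_0$ is irreducible for the zero derivation. Lift it to $\Theta\in\fg_\xi(\cO)$.

Choose $m$ with $m\xi\in\Lambda$. Put $s=\pi^{1/m}$, $M=F(s)$, $\cO_M=\cO[s]$ and $h=(m\xi)(s)\in T(M)$. Then $\Ad(h)\Theta\in\fg(F)$. By weak approximation choose $A\in\fg(F)$ with
\[
\Ad(h^{-1})(\pi^2A)\equiv\Theta\pmod{s\,\fg(\cO_M)}
\]
which satisfies the congruences of Lemma~\ref{full} at two other valuation rings.

We now use the derivation $\delta=\pi^2\partial$, for which the equation has the matrix $\pi^2A$. It maps $\cO_M$ into $s\cO_M$, and $\delta(h)h^{-1}\in s\,\fh(\cO_M)$. So $A'=h^{-1}.(\pi^2A)$ lies in $\fg(\cO_M)$ and has residue $\Theta_0$. By Lemma~\ref{red}(1), $A$ is irreducible. By Lemma~\ref{full}, its Galois group is $G$.

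Suppose that $g\in G(F)$ moves $A$ into $f+\fb(F)$. For the derivation $\delta$, the element $g_1=(2\rho)(\pi)g\in G(F)$ then moves $\pi^2A$ into $f+\fb(F)$. Lemma~\ref{red}(2), applied to $A'$, gives $g_1h=u\kappa$ with $u\in U(M)$ and $\kappa\in G(\cO_M)$.

Let $\sigma$ be the automorphism $s\mapsto\zeta_ms$ of $M/F$, and let $\vartheta=(m\xi)(\zeta_m)\in T(C)$. Then $\sigma(g_1h)=g_1h\vartheta$, so
\[
\sigma(\kappa)\vartheta^{-1}\kappa^{-1}=\sigma(u)^{-1}u\in U(M)\cap G(\cO_M).
\]
Since $\sigma$ acts trivially on $k$, taking residues shows that $\vartheta$ is unipotent. Hence $\vartheta=1$, which contradicts $\xi\notin\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Clearly (1) implies (2). In transcendence degree one, (1) holds by Theorem~\ref{thmA}. For $\mathrm{PGL}_n$, the Cyclic Vector Theorem \cite[Chapter 2]{PS} provides a companion matrix, whose class lies in $f+\fb(F)$ for the standard choices, and Lemma~\ref{trans} applies. So (3) implies (1).

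Suppose that (3) fails. Take $A$ from Proposition~\ref{counter}, with Picard-Vessiot extension $E$ and fundamental matrix $Y\in G(E)$. Assume that $E$ is also generated by a fundamental matrix $\tilde Y\in G(E)$ of some $A_G(\br)$. Both matrices identify the Galois group of $E/F$ with $G$, and the two identifications differ by an automorphism of $G$. Multiplying $\tilde Y$ on the right by an element of $G(C)$, we may assume that this automorphism $\phi$ preserves $B$ and $T$ and permutes the $f_i$. Then $g=\phi(\tilde Y)Y^{-1}$ is Galois invariant, so $g\in G(F)$. But $g.A=d\phi(A_G(\br))$ lies in $f+\fb(F)$, a contradiction. So (2) fails.
\end{proof}

\section{The groups $\mathrm{G}_2$, $\mathrm{F}_4$ and $\mathrm{E}_8$}\label{ch6}
We number the simple roots as in Bourbaki's tables.

\begin{lemma}\label{commute}
Let $\fg$ be of type $G_2$, $F_4$ or $E_8$. Let $u=\sum u_if_i$, with coefficients in a field containing $C$, satisfy $[u,(\ad f)^ku]=0$ for all $k\geq0$. Then $u$ is a multiple of $f$.
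\end{lemma}
\begin{proof}
Assume $u\neq0$ and put $S=\{i\mid u_i\neq0\}$. We have $[f,u]=\sum(u_j-u_i)[f_i,f_j]$, summed over the edges of the Dynkin diagram. So the case $k=1$ gives
\begin{align}
2u_iu_p&=u_j(u_i+u_p)&&\text{for every path } i,j,p,\label{path}\\
u_i(u_j-u_i)&=0&&\text{for a multiple edge $i,j$ with $\alpha_i$ short.}\label{multiple}
\end{align}

Suppose that $S$ contains two adjacent nodes. By \eqref{path} it then contains all nodes, and the $1/u_i$ form an arithmetic progression along every path. Two adjacent coefficients are equal: use \eqref{multiple} for $G_2$ and $F_4$, and the three paths through the branch node for $E_8$. Hence all coefficients are equal.

Otherwise \eqref{path} shows that distinct nodes of $S$ have distance at least three. We derive a contradiction from the following observation.
\begin{itemize}
\item[$(*)$] If a connected subdiagram meets $S$ only in $i$, then $\alpha_i$ has coefficient one in its highest root.
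\end{itemize}
Indeed, the hypothesis passes to the subdiagram, where it says $[f_i,(\ad f)^kf_i]=0$. If the coefficient were larger, (Q) would give a root $\beta$, reached from $\alpha_i$ by a chain, such that $\beta+\alpha_i$ is a root. By (P), $v_\beta$ occurs in some $(\ad f)^kf_i$, and the bracket is not zero.

In our three types the highest root has no coefficient one, so $|S|\geq2$. This excludes $G_2$. For $F_4$ we get $S=\{1,4\}$, and the subdiagram $\{2,3,4\}$ of type $C_3$ violates $(*)$. For $E_8$, the subdiagram of type $D_4$ shows that the branch node $4$ is not in $S$. If $S$ lies in one arm, then $S=\{5,8\}$, and the subdiagram of type $E_7$ violates $(*)$.

So $S$ meets two arms of $E_8$. At most one neighbour of the branch node lies in $S$. We can therefore choose $i,j\in S$ in different arms such that no node between them lies in $S$, and such that the neighbour $p$ of the branch node in the third arm is not in $S$. Let $d_i,d_j$ be the distances of $i,j$ from the branch node, and put $r=d_i+d_j$. Let $v\neq0$ be obtained from $f_i$ by bracketing successively with the $f_q$ along the path to $j$. The reverse order gives $(-1)^rv$. Also $v'=[f_p,v]\neq0$.

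The component of $[u,(\ad f)^{r-1}u]$ along $v$ is $u_iu_j(1+(-1)^r)v$, so $r$ is odd. The component of $[u,(\ad f)^ru]$ along $v'$ is $u_iu_j(d_j+(-1)^rd_i)v'$. This is because $f_p$ can be applied at any moment after the branch node has been reached, which leaves $d_j$ possibilities when starting from $i$ and $d_i$ when starting from $j$. Hence $d_i=d_j$, contradicting that $r$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(2)]
Let $d=\dim G$ and $E=C\langle\varphi_1,\dots,\varphi_d\rangle$ with differential indeterminates $\varphi_b$. Let $Y_0\in G(E)$ be the point of the big cell with coordinates $\varphi_b$. The coordinates $\boldsymbol a$ of $A=\partial(Y_0)Y_0^{-1}$ are obtained from the $\partial\varphi_b$ by an invertible matrix over $C(\varphi_1,\dots,\varphi_d)$. So they are differential indeterminates, and $Y_0$ is a generic point of $G$ over $F=C\langle\boldsymbol a\rangle$. In particular $A$ has Galois group $G$ and is irreducible over the algebraic closure $\bar F$.

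\step{Step 1: Reduction to algebraic extensions.}
Let $K\supset F$ be a differential field and let $w$ be transcendental over $K$ with $\partial w\in K$ or $\partial w/w\in K$. The algebraic closure of $K(w)$ embeds as a differential field into the field of Puiseux series in $1/w$ over $\bar K$. The valuation ring of that field satisfies the hypotheses of Lemma~\ref{red} and has residue field $\bar K$. So if $A$ can be moved into $\fq$ over $\overline{K(w)}$, then it can be moved into $\fq$ over $\bar K$.

By induction, a normal form over a Liouvillian extension yields $g\in G(\bar F)$ with $g.A\in\fq(\bar F)$. By irreducibility all coefficients of the $f_i$ are non-zero. We may thus assume that $\tilde A=g.A\in f+\fb(\bar F)$.

\step{Step 2: The highest derivative.}
Put $Y=gY_0$, and $\theta(\delta)=\delta(Y)Y^{-1}$ for a $C$-derivation $\delta$ of $\bar E$. Then $\theta(\partial)=\tilde A$ and
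\[
\delta\theta(\delta')-\delta'\theta(\delta)=\theta([\delta,\delta'])+[\theta(\delta),\theta(\delta')].
\]
Fix $b$. Let $\delta_j$ be the partial derivative with respect to $\varphi_b^{(j)}$, with $\delta_j=0$ for $j<0$, and put $\theta_j=\theta(\delta_j)$. The $\delta_j$ commute, $[\delta_j,\partial]=\delta_{j-1}$ and $\delta_j\tilde A\in\fb$. Therefore
\begin{align}
\theta_{j-1}&\equiv[\tilde A,\theta_j]-\partial\theta_j\pmod{\fb},\label{recursion}\\
[\theta_i,\theta_j]&=\delta_i\theta_j-\delta_j\theta_i .\label{flat}
\end{align}

We claim that all $\theta_j$ lie in $\bar Ef+\fb(\bar E)$. They vanish for large $j$, so we may assume that there is a largest $m$ with $\theta_m\notin\fb(\bar E)$. By \eqref{recursion}, $\theta_m$ is congruent modulo $\fb$ to a non-zero $u\in\fg^{(-1)}(\bar E)$. Moreover, $\theta_{m-k}$ has no components of height below $-k-1$, and its component of height $-k-1$ is $(\ad f)^ku$. The component of height $-k-2$ in \eqref{flat} gives $[u,(\ad f)^ku]=0$. By Lemma~\ref{commute}, $u$ is a multiple of $f$.

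Suppose inductively that $\theta_j\in\bar E\tilde A+\fb(\bar E)$ for some $j\leq m$. Then $\theta_{j-1}\in\fq(\bar E)$ by \eqref{recursion}, and $[\theta_m,\theta_{j-1}]\in\fq(\bar E)$ by \eqref{flat}. So the component of height $-1$ of $\theta_{j-1}$ commutes with $f$. As the Dynkin diagram is connected, it is a multiple of $f$. This proves the claim.

Every $\theta(\delta)$ is a linear combination of the $\theta_j$ for the various $b$, so it lies in $\bar Ef+\fb(\bar E)$. But $Y$ is a generic point of $G$, so the $\theta(\delta)$ span $\fg(\bar E)$. This is a contradiction.
\end{proof}

\section{The groups of type $A_l$, $B_2$ and $B_3$}\label{ch7}
\begin{proof}[Proof of Theorem~\ref{thmC}(1)]
The Galois group is connected, so $A$ remains irreducible over $\bar F$. It suffices to move $A$ into $\fq(\bar F)$, and over $\bar F$ the isogeny type plays no role. For type $A_l$ we use the Cyclic Vector Theorem.

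For type $B_l$, consider the associated differential module of dimension $2l+1$ over $\bar F$, with its invariant symmetric form. As in \cite{BKS}, we look for $x\neq0$ such that $x,x',\dots,x^{(l-1)}$ span a totally isotropic subspace. By irreducibility these vectors are then independent, and in a basis adapted to the flag they define, the matrix of the equation lies in $\fq$.

We first find $v\neq0$ such that $v,\dots,v^{(l-2)}$ span a totally isotropic subspace. For $l=2$ any isotropic vector will do. For $l=3$ choose an isotropic $p\ne0$. If $(p',p')=0$, take $v=p$. Otherwise choose an isotropic $q$, independent of $p$ and orthogonal to $p$ and $p'$. Then $v=q+cp$ is isotropic and $(v',v')=(q'+cp',q'+cp')$, which vanishes for a suitable $c\in\bar F$.

If $v^{(l-1)}$ is isotropic, take $x=v$. Otherwise the Gram matrix of $v,\dots,v^{(2l-2)}$ is antitriangular and invertible. So the orthogonal complement $W$ of these vectors is a non-degenerate plane. Let $x\in W$ be isotropic and non-zero. Then $x'$ is orthogonal to $v,\dots,v^{(2l-3)}$, hence lies in $\bar Fv\oplus W$. It is also orthogonal to $x$, so $x'\in\bar Fv+\bar Fx$. Consequently $x,\dots,x^{(l-1)}$ lie in the totally isotropic span of $x,v,\dots,v^{(l-2)}$.
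\end{proof}

\end{document}
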